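\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hspace{2mm}q.e.d.\medskip}

\title{{\bf BALANCED METRICS AND THE VARIATION OF K\"AHLER-EINSTEIN CURRENTS ON LOG CANONICAL PAIRS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of H.~Tsuji: on a projective family of LC (log canonical) pairs of log general type, the fiberwise K\"ahler-Einstein currents define a singular hermitian metric with semipositive curvature on the relative log canonical bundle. The same argument constructs these currents.

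The point is that, by Jensen's inequality, a limit of balanced Bergman metrics is a subsolution of the K\"ahler-Einstein equation. A count of sections then shows that it is a solution. The proof needs no a priori estimates for Monge-Amp\`ere equations, no Ricci iteration and no minimal model theory.
\end{abstract}

\tableofcontents

\section{Introduction}

For a family of canonically polarized manifolds, the K\"ahler-Einstein volume forms of the fibers vary in a logarithmically plurisubharmonic way. This is due to Schumacher \cite{Sch} and Tsuji \cite{T1}. In \cite{T}, Tsuji extended the result to families of LC pairs of log general type. His proof passes to a Zariski decomposition by means of \cite{BCHM}, and solves degenerate Monge-Amp\`ere equations by weighted $C^{2}$-estimates. It then writes the solution as the limit of a Ricci iteration, and each step of that iteration as a limit of Bergman kernels.

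Later treatments also start from a known solution, and need estimates in order to approximate it. Guenancia \cite{Gu} treated conic metrics in the relatively ample case by a maximum principle. Cao, Guenancia and P\u{a}un \cite{CGP} used the two iterations for big adjoint bundles whose twist has zero Lelong numbers, and conjectured the result for general twists. Recently Li, P\u{a}un, Wang and Zhou \cite{LPWZ} proved it for smooth K\"ahler families with a smooth K\"ahler twist. They use the K\"ahler minimal model program, a Perron envelope and an entropy estimate.

The purpose of this article is to show that in the projective case one need not know the solution in advance. We start instead from the balanced metrics $\vp_{k}$, the fixed points of the Bergman kernel map at level $k$. These go back to Donaldson \cite{Do}. Berman \cite[Section 4]{Be2} showed that the map is a contraction and that its fixed points are semipositive in families, even in the presence of base points. Fu and Xiao \cite{FX} studied them at a fixed level for KLT pairs. We include the short proofs of these facts. For an ample canonical bundle, the convergence of $\vp_{k}$ to the K\"ahler-Einstein metric is proved in \cite{BBGZ,Be2}.

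What is new here, to my knowledge, is the following proof of convergence, which works for any big adjoint bundle. Jensen's inequality turns the fixed point equation into an inequality which is {\em linear} in $\vp_{k}$ (Lemma \ref{key}). This inequality survives $L^{1}$-limits, and says that any limit is a subsolution. The mass of the limit is computed by counting sections, and it is the largest possible. So the limit is a solution.

Lemma \ref{key} is an integrated relative of Berman's local holomorphic Morse inequalities \cite{Be1}. The idea of playing a pointwise inequality against a count of sections is already in \cite[Section 4]{T}. There the Bergman kernel is bounded from {\em below}, which requires peak sections and hence a regular solution. We bound it from {\em above}, which requires only the sub-mean value inequality. The passage from KLT pairs to LC pairs by monotonicity is also Tsuji's idea.

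The article is organized as follows. The rest of Section 1 states the results. Section 2 collects three properties of subsolutions. Section 3 constructs the K\"ahler-Einstein currents, and Section 4 proves the semipositivity. Besides standard facts on volumes and plurisubharmonic functions, the proof quotes two results: Boucksom's volume inequality (Theorem \ref{Bou}) and the positivity of relative Bergman kernels (Theorem \ref{BP}), on which \cite{T} also rests.

\vspace{4mm}
\noindent{\bf Notations}
\begin{itemize}
\item A singular hermitian metric on a $\mathbb{Q}$-line bundle $L$ is written $e^{-\vp}$. The {\em weight} $\vp$ is given in each local frame by an $L^{1}_{loc}$-function. It is {\em psh} if these functions are plurisubharmonic. We put $\omega_{\vp}=\ddb\vp$. An inequality between quasi-psh weights which holds almost everywhere holds everywhere.
\item For an effective $\mathbb{Q}$-divisor $D$ with multivalued defining section $\sigma_{D}$, we put $\vp_{D}=\log|\sigma_{D}|^{2}$ and $h_{\sigma_{D}}=e^{-\vp_{D}}$. On a smooth variety $X$, the pair $(X,D)$ is KLT if and only if $e^{-\vp_{D}}\in L^{1}_{loc}$. It is LC if and only if $(X,tD)$ is KLT for all rational $0\le t<1$.
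\item In a chart $(z_{1},\dots,z_{n})$ we put $dV=\prod_{j}\sqrt{-1}\,dz_{j}\wedge d\bar z_{j}$ and $\Delta=\sum_{j}\partial^{2}/\partial z_{j}\partial\bar z_{j}$, and we trivialize $K_{X}$ by $dz_{1}\wedge\dots\wedge dz_{n}$. A weight $\psi$ on $K_{X}$ thus defines a global measure $e^{\psi}dV$.
\item For a psh weight $\vp$, let $H_{\vp}$ be the matrix of the densities of the absolutely continuous parts of the measures $\partial^{2}\vp/\partial z_{j}\partial\bar z_{k}$. Then $\frac{1}{n!}\,\omega_{\vp,abc}^{n}=\det H_{\vp}\,dV$.
\item For a $\mathbb{Q}$-line bundle $L$ on a smooth projective $n$-fold $X$ we put
\[
V(L):=\frac{(2\pi)^{n}}{n!}\vol(L)=\lim_{k\to\infty}\left(\frac{2\pi}{k}\right)^{n}h^{0}(X,kL),
\]
where $k$ runs over the multiples of a fixed, sufficiently divisible integer. The limit exists, is continuous in $L$, and is positive exactly when $L$ is big (\cite[Section 2.2.C, Example 11.4.7]{La}).
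\item {\em Compactness} refers to the following fact (\cite[Chapter 8]{GZ}). Let $\vp_{0}$ be a smooth weight on $L$. Let $\vp_{j}$ be quasi-psh weights with $\omega_{\vp_{j}}$ bounded below by a fixed smooth form, and let $a_{j}=\sup_{X}(\vp_{j}-\vp_{0})$. Then a subsequence of $\vp_{j}-a_{j}$ converges in $L^{1}(X)$ and almost everywhere to a quasi-psh weight.
\end{itemize}

\subsection{Canonical K\"ahler-Einstein currents on LC pairs}

Let $X$ be a smooth projective $n$-fold, $n\ge1$, and let $D$ be an effective $\mathbb{Q}$-divisor such that $K_{X}+D$ is big.

\begin{definition}\label{defKE}
A psh weight $\vp$ on $K_{X}+D$ is a {\bf K\"ahler-Einstein weight} of $(X,D)$ if
\begin{equation}\label{KE}
\frac{1}{n!}\,\omega_{\vp,abc}^{n}=e^{\vp-\vp_{D}}dV
\qquad\text{and}\qquad
\int_{X}e^{\vp-\vp_{D}}dV=V(K_{X}+D).
\end{equation}
We call $\omega_{K}=\omega_{\vp}$ the {\bf canonical K\"ahler-Einstein current} and $d\mu_{can}=e^{\vp-\vp_{D}}dV$ the {\bf canonical measure} of $(X,D)$. \fbox{}
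\end{definition}
The first equation gives $-\mathrm{Ric}_{\omega_{K}}+2\pi[D]=\omega_{K}$. It also gives
\[
e^{-\vp}=\left(\frac{1}{n!}\,\omega_{K,abc}^{n}\right)^{-1}\cdot h_{\sigma_{D}} .
\]

\begin{theorem}\label{exist}
Let $(X,D)$ be an LC pair of log general type, with $X$ smooth and projective.
\begin{enumerate}
\item[(1)] $(X,D)$ has a unique K\"ahler-Einstein weight $\vp$.
\item[(2)] The canonical measures of the KLT pairs $(X,tD)$, $t\in\mathbb{Q}$, increase to $d\mu_{can}$ as $t\uparrow1$.
\item[(3)] $e^{-\vp}$ is an AZD (analytic Zariski decomposition) of $K_{X}+D$. That is, $|s|^{2}e^{-m\vp}$ is locally integrable for every $s\in H^{0}(X,m(K_{X}+D))$ and every $m\ge 1$ with $mD$ integral. \fbox{}
\end{enumerate}
\end{theorem}
This contains \cite[Theorem 2.5]{T}. Other constructions of these currents are given in \cite{EGZ,BEGZ,BG}.

\begin{remark}
These are the currents of \cite{T}. For a KLT pair, the current of \cite[Section 2.1]{T} solves the first equation of (\ref{KE}). Its volume form is by construction an increasing limit of volume forms whose masses tend to $V(K_{X}+D)$, so the second equation holds too. For an LC pair, \cite{T} defines the canonical measure as the limit in (2). In the KLT case the current is also known to be smooth on a Zariski open set (\cite{BCHM,EGZ,T}). That regularity is not part of the theorem below, and we neither use nor reprove it. \fbox{}
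\end{remark}

\subsection{Semipositivity for a family of LC pairs}

The main result is the following theorem, which is \cite[Theorem 1.10]{T}.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a surjective morphism with connected $n$-dimensional general fiber between smooth projective varieties, and let $D$ be an effective $\mathbb{Q}$-divisor on $X$. Suppose that $f$ is smooth over a nonempty Zariski open set $Y_{0}\subseteq Y$, and that $(X_{y},D_{y})$ is an LC pair of log general type for every $y\in Y_{0}$. Let $\omega_{K,y}$ be its canonical K\"ahler-Einstein current. Then the metric
\[
h_{K}^{\circ}|X_{y}:=\left(\frac{1}{n!}\,(\omega_{K,y})_{abc}^{n}\right)^{-1}\cdot h_{\sigma_{D}}|X_{y}\qquad(y\in Y_{0})
\]
extends to a singular hermitian metric $h_{K}=e^{-\Phi}$ on $K_{X/Y}+D$ whose weight $\Phi$ is psh on all of $X$. \fbox{}
\end{theorem}
As in \cite{T}, singular metrics with $L^{1}_{loc}$ weights are identified when they agree almost everywhere. So the assertion is that $\Phi|X_{y}$ is the K\"ahler-Einstein weight $\vp_{y}$ of $(X_{y},D_{y})$ for almost every $y$. The following supplement says exactly for which $y$ this holds.

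\begin{theorem}\label{special}
In Theorem \ref{main}, we have $\Phi|X_{y}\le\vp_{y}$ for every $y\in Y_{0}$. Equality holds if and only if $\vol(K_{X_{y}}+D_{y})$ equals its value at a very general point of $Y$. \fbox{}
\end{theorem}
For instance, equality holds on every fiber if $K_{X/Y}+D$ is relatively nef over $Y_{0}$. In general the volume can jump (Example \ref{jump}), so equality on every fiber cannot be asked for.

\section{Subsolutions of the K\"ahler-Einstein equation}

In this section $X$ is a smooth projective $n$-fold, and we allow a general boundary. Let $F$ be a $\mathbb{Q}$-line bundle with an $L^{1}_{loc}$ weight $\tau$, and suppose that $L:=K_{X}+F$ is big. For a psh weight $\vp$ on $L$ we put
\[
\mu_{\vp}:=e^{\vp-\tau}dV .
\]
We call $\vp$ a {\bf subsolution} if $\det H_{\vp}\ge e^{\vp-\tau}$ almost everywhere. We call it a {\bf K\"ahler-Einstein weight} of $(X,(F,\tau))$ if equality holds almost everywhere and $\mu_{\vp}(X)=V(L)$. For $(F,\tau)=(D,\vp_{D})$ this is Definition \ref{defKE}.

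\subsection{Linearization}

The next two lemmas are variants of well-known facts (cf.\ \cite{GLZ}).

\begin{lemma}\label{linear}
A psh weight $\vp$ on $L$ is a subsolution if and only if
\begin{equation}\label{lin}
\Delta\vp\ \ge\ n+\vp-\tau
\end{equation}
holds in the sense of distributions in every holomorphic chart. \fbox{}
\end{lemma}
{\em Proof.} The left side of (\ref{lin}) is a positive measure and the right side is in $L^{1}_{loc}$. So (\ref{lin}) means that $\tr H_{\vp}\ge n+\vp-\tau$ almost everywhere. This holds for a subsolution, because $\lambda\ge1+\log\lambda$ gives $\tr H_{\vp}\ge n+\log\det H_{\vp}$.

Conversely, fix a chart and apply (\ref{lin}) to its linear transforms. We get
\[
\tr(AH_{\vp})\ \ge\ n+\vp-\tau+\log\det A
\]
almost everywhere, for each positive definite hermitian matrix $A$. Using a countable dense set of matrices, we see that at almost every point this holds for all $A$. At such a point take $A=(H_{\vp}+\ve I)^{-1}$. Then $\tr(AH_{\vp})\le n$, so $\log\det(H_{\vp}+\ve I)\ge\vp-\tau$. Let $\ve\downarrow0$. \qed

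\begin{lemma}\label{stable}
A psh weight which is an $L^{1}$-limit of subsolutions is a subsolution. The maximum of two subsolutions is a subsolution. \fbox{}
\end{lemma}
{\em Proof.} The first assertion is clear from (\ref{lin}). Let $u,v$ be subsolutions. In a chart, their mollifications satisfy $\Delta u_{\ve}\ge n+u_{\ve}-\tau_{\ve}$ and $\Delta v_{\ve}\ge n+v_{\ve}-\tau_{\ve}$. Kato's inequality for smooth functions gives
\[
\Delta\max(u_{\ve},v_{\ve})\ \ge\ 1_{\{u_{\ve}>v_{\ve}\}}\Delta u_{\ve}+1_{\{u_{\ve}\le v_{\ve}\}}\Delta v_{\ve}\ \ge\ n+\max(u_{\ve},v_{\ve})-\tau_{\ve}.
\]
Let $\ve\downarrow0$. \qed

\subsection{Subsolutions of maximal mass}

We quote the following form of the holomorphic Morse inequalities.

\begin{theorem}[{\cite[Theorem 1.2]{Bo}}]\label{Bou}
Every psh weight $\vp$ on $L$ satisfies
\[
\int_{X}\det H_{\vp}\,dV\le V(L).\qquad\fbox{}
\]
\end{theorem}

\begin{lemma}\label{rigid}
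Let $\vp$ be a subsolution with $\mu_{\vp}(X)\ge V(L)$. Then $\vp$ is a K\"ahler-Einstein weight, and $u\le\vp$ for every subsolution $u$. In particular there is at most one K\"ahler-Einstein weight. \fbox{}
\end{lemma}
{\em Proof.} Put $w=\max(u,\vp)$. By Lemma \ref{stable} and Theorem \ref{Bou},
\[
V(L)\le\mu_{\vp}(X)\le\mu_{w}(X)\le\int_{X}\det H_{w}\,dV\le V(L).
\]
So all these numbers are equal. The second equality gives $w=\vp$, that is, $u\le\vp$. The third then gives $\det H_{\vp}=e^{\vp-\tau}$ almost everywhere. \qed

\section{Existence of canonical K\"ahler-Einstein currents}

We keep the notation of Section 2. In Sections 3.1 and 3.2 we assume that
\begin{equation}\label{klt}
e^{-\tau}\in L^{1}_{loc}.
\end{equation}
We do not assume that $\tau$ is psh. By (\ref{klt}), $\mu_{\vp}$ is a finite measure for every psh weight $\vp$ on $L$.

\subsection{Dynamical systems of Bergman kernels}

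Fix $a\ge 1$ such that $aF$ is a line bundle. Let $k$ be a multiple of $a$, so large that $H^{0}(X,kL)\ne0$. Let $\mathcal{P}_{k}$ be the set of psh weights on $L$ which differ by a bounded function from $\frac1k\log\sum_{j}|s_{j}|^{2}$, where $\{s_{j}\}$ is any basis of $H^{0}(X,kL)$. It is a complete metric space for the distance $\operatorname{ess\,sup}|\vp-\psi|$.

For $\vp\in\mathcal{P}_{k}$ and $s\in H^{0}(X,kL)$ the function $|s|^{2}e^{-k\vp}$ is bounded. Hence
\[
\|s\|_{\vp}^{2}:=\int_{X}|s|^{2}e^{-k\vp}d\mu_{\vp}=\int_{X}|s|^{2}e^{-(k-1)\vp-\tau}dV
\]
is a hermitian norm on $H^{0}(X,kL)$. With an orthonormal basis $\{s_{j}\}$ we define $T_{k}\vp\in\mathcal{P}_{k}$ by
\begin{equation}\label{Tk}
e^{kT_{k}\vp}:=\left(\frac{2\pi}{k}\right)^{n}\sum_{j}|s_{j}|^{2}
=\left(\frac{2\pi}{k}\right)^{n}\sup_{\|s\|_{\vp}=1}|s|^{2}.
\end{equation}

\begin{lemma}[{cf.\ \cite{Be2,FX}}]\label{fixed}
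$T_{k}$ has a unique fixed point $\vp_{k}\in\mathcal{P}_{k}$, the {\bf balanced weight}. For every $\vp\in\mathcal{P}_{k}$, the difference $T_{k}^{j}\vp-\vp_{k}$ tends to $0$ uniformly as $j\to\infty$. Moreover
\begin{equation}\label{mass}
\mu_{\vp_{k}}(X)=\left(\frac{2\pi}{k}\right)^{n}h^{0}(X,kL).\qquad\fbox{}
\end{equation}
\end{lemma}
{\em Proof.} If $\vp\le\psi+c$, then $\|s\|_{\vp}^{2}\ge e^{-(k-1)c}\|s\|_{\psi}^{2}$, and so $T_{k}\vp\le T_{k}\psi+(1-\frac1k)c$. Thus $T_{k}$ is a contraction. At the fixed point, (\ref{Tk}) reads $1=(2\pi/k)^{n}\sum_{j}|s_{j}|^{2}e^{-k\vp_{k}}$. Integrating against $\mu_{\vp_{k}}$ gives (\ref{mass}). \qed

\subsection{Convergence of the balanced weights}

Let $\rho$ be a bounded, compactly supported, radial function on $\mathbb{C}^{n}$ such that $\rho\,dV$ is a probability measure. Put
\[
m(\rho):=\int|w_{1}|^{2}\rho\,dV,\qquad h(\rho):=-\int\rho\log\rho\,dV .
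\]
For a function $g$ on a chart of $X$, define the average
\[
M_{k}g(z):=\int g\left(z+\frac{w}{\sqrt k}\right)\rho(w)\,dV(w).
\]
The following lemma is the heart of the article.

\begin{lemma}\label{key}
At every point of the chart where $M_{k}$ is defined,
\begin{equation}\label{keyineq}
k\,(M_{k}\vp_{k}-\vp_{k})\ \ge\ M_{k}(\vp_{k}-\tau)+h(\rho)-n\log2\pi .\qquad\fbox{}
\end{equation}
\end{lemma}
{\em Proof.} Put $\psi=(k-1)\vp_{k}+\tau$, and let $\|s\|_{\vp_{k}}=1$. Restricting the integral which defines the norm to a small neighbourhood of $z$, we have
\[
1\ \ge\ k^{-n}\int_{\{\rho>0\}}\frac{(|s|^{2}e^{-\psi})(z+w/\sqrt k)}{\rho(w)}\ \rho(w)\,dV(w).
\]
Take logarithms and apply Jensen's inequality. This gives
\[
0\ \ge\ -n\log k+M_{k}(\log|s|^{2})(z)-M_{k}\psi(z)+h(\rho).
\]
Since $\log|s|^{2}$ is psh and $\rho$ is radial, $M_{k}(\log|s|^{2})(z)\ge\log|s(z)|^{2}$. Taking the supremum over $s$, and using (\ref{Tk}) and $T_{k}\vp_{k}=\vp_{k}$, we obtain
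\[
k\vp_{k}(z)\ \le\ M_{k}\psi(z)-h(\rho)+n\log2\pi .
\]
This is (\ref{keyineq}). \qed

\begin{theorem}\label{conv}
Assume (\ref{klt}). Then $(X,(F,\tau))$ has a unique K\"ahler-Einstein weight $\vp$, and $\vp_{k}\to\vp$ in $L^{1}(X)$ as $k\to\infty$. \fbox{}
\end{theorem}
{\em Proof.} By Lemma \ref{rigid}, it is enough to show that every subsequence of $\{\vp_{k}\}$ has a further subsequence converging to a subsolution of mass $V(L)$.

By compactness we may assume that $\vp_{k}-a_{k}$ converges in $L^{1}$ and almost everywhere to a psh weight $\psi$, where $a_{k}=\sup_{X}(\vp_{k}-\vp_{0})$. By (\ref{klt}) and dominated convergence,
\[
e^{-a_{k}}\mu_{\vp_{k}}(X)\to\mu_{\psi}(X)\in(0,\infty).
\]
By (\ref{mass}), $\mu_{\vp_{k}}(X)\to V(L)>0$. Hence $a_{k}$ converges, and $\vp_{k}$ converges in $L^{1}$ to a psh weight $\vp$ with $\mu_{\vp}(X)=V(L)$.

Let $\chi\ge0$ be a test function in a chart. Since $\rho$ is even, $M_{k}$ is a symmetric operator, so for large $k$ Lemma \ref{key} gives
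\[
\int\vp_{k}\cdot k(M_{k}\chi-\chi)\,dV\ \ge\ \int(\vp_{k}-\tau)M_{k}\chi\,dV+(h(\rho)-n\log2\pi)\int\chi\,dV .
\]
By Taylor's formula and the radial symmetry of $\rho$, we have $k(M_{k}\chi-\chi)\to m(\rho)\Delta\chi$ uniformly, with supports in a fixed compact set. Therefore
\[
m(\rho)\,\Delta\vp\ \ge\ \vp-\tau+h(\rho)-n\log2\pi
\]
in the sense of distributions. Now take for $\rho$ the Gaussian $(2\pi)^{-n}e^{-|w|^{2}}$, cut off to the ball of radius $R$ and normalized. As $R\to\infty$ we have $m(\rho)\to1$ and $h(\rho)\to n+n\log2\pi$. This yields (\ref{lin}) in every chart, so $\vp$ is a subsolution by Lemma \ref{linear}. \qed

\subsection{Monotonicity and LC pairs}

{\em Proof of Theorem \ref{exist} (1), (2).} Put $L_{t}=K_{X}+tD$. Let $t<1$ be rational and so close to $1$ that $L_{t}$ is big. By Theorem \ref{conv}, the KLT pair $(X,tD)$ has a K\"ahler-Einstein weight $\vp^{t}$. Let $\mu^{t}$ be its canonical measure.

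Adding a multiple of $\vp_{D}$ to a weight does not change the matrix $H$. So for $t<t'\le1$, the weight $\vp^{t}+(t'-t)\vp_{D}$ is a subsolution for $(X,t'D)$, with the same measure $\mu^{t}$. Hence the weights
\begin{equation}\label{ut}
u_{t}:=\vp^{t}+(1-t)\vp_{D}
\end{equation}
are subsolutions for $(X,D)$. By Lemma \ref{rigid} for $(X,t'D)$ with $t'<1$, they increase with $t$, and so do the measures $\mu^{t}=e^{u_{t}-\vp_{D}}dV$.

We have $\mu^{t}(X)=V(L_{t})\to V(L_{1})$. In a chart $e^{u_{t}}dV=e^{\vp_{D}}\mu^{t}$, so the psh functions $e^{u_{t}}$ are bounded in $L^{1}_{loc}$. By the sub-mean value inequality they are locally uniformly bounded. Thus $u_{t}$ converges in $L^{1}$ and almost everywhere to a psh weight $\vp$ on $L_{1}$. It is a subsolution by Lemma \ref{stable}, and $\mu_{\vp}(X)=V(L_{1})$ by monotone convergence. By Lemma \ref{rigid} it is the unique K\"ahler-Einstein weight of $(X,D)$. \qed

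\noindent{\em Proof of Theorem \ref{exist} (3).} This part is not needed in Section 4. We use the following integrability theorem (\cite[Proposition 2.1]{Ti}): there is $\alpha>0$ such that $e^{-\alpha\psi}\in L^{1}_{loc}$ for every psh weight $\psi$ on $L_{1}$.

Let $0\neq s\in H^{0}(X,mL_{1})$ and put $v=\frac1m\log|s|^{2}$. Fix $t<1$ as above and a rational $\ve\in(0,1)$ with $m\ve\le\alpha$. Then
\[
\tau:=(1-\ve(1-t))\vp_{D}-(1-\ve)v
\]
is a weight on $F:=\ve L_{t}-K_{X}$. It satisfies (\ref{klt}), because $(X,D)$ is LC and $v$ is locally bounded above. By Theorem \ref{conv} there is a psh weight $\eta$ on $\ve L_{t}$ with $\det H_{\eta}=e^{\eta-\tau}$. Put
\[
\psi:=\ve^{-1}\eta+(1-t)\vp_{D},\qquad w:=(1-\ve)v+\ve\psi .
\]
These are psh weights on $L_{1}$, and we have $H_{w}=H_{\eta}$ and $w-\vp_{D}=\eta-\tau$. So $w$ is a subsolution for $(X,D)$, and $w\le\vp$ by Lemma \ref{rigid}. Hence $|s|^{2}e^{-m\vp}\le e^{m\ve(v-\psi)}$, which is locally integrable. \qed

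\section{Variation of canonical K\"ahler-Einstein currents}

Let $f:X\to Y$ be as in Theorem \ref{main}, smooth over $Y_{0}$. We assume $n\ge1$; for $n=0$ the weight in question is $\log|\mathrm{Jac}\,f|^{2}+\vp_{D}$, which is psh. Fix a K\"ahler form $\omega_{Y}$ on $Y$.

\subsection{Semipositive families of weights}

We quote the theorem of Berndtsson and P\u{a}un. Note that it includes the extension across the singular fibers.

\begin{theorem}[{\cite[Theorem 0.1]{BP}}; see also \cite{PT}]\label{BP}
Let $p:Z\to U$ be a surjective projective morphism of complex manifolds, and let $G$ be a line bundle on $Z$ with a psh weight $\psi$. For a regular value $y$, let $B_{y}=\sum_{j}|s_{j}|^{2}$, where $\{s_{j}\}$ is an orthonormal basis of the space of sections of $K_{Z_{y}}+G$ with $\int_{Z_{y}}|s|^{2}e^{-\psi}dV<\infty$. Suppose that $B_{y}\not\equiv0$ for almost every $y$. Then there is a psh weight on $K_{Z/U}+G$ over all of $Z$ whose restriction to $Z_{y}$ is $\log B_{y}$ for almost every $y$. \fbox{}
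\end{theorem}

Let $L$ be a $\mathbb{Q}$-line bundle on $X$. Consider a family $\{\vp_{y}\}$ of psh weights on $L|X_{y}$, defined for almost every $y\in Y_{0}$. For $C\ge0$, we call the family {\bf $C$-semipositive} if there is a quasi-psh weight $\Phi$ on $L$ over $X$ such that
\[
\omega_{\Phi}\ge-Cf^{*}\omega_{Y}\qquad\text{and}\qquad\Phi|X_{y}=\vp_{y}\ \text{ for almost every }y .
\]
When $C=0$ we call it {\bf semipositive}. Since $X$ is compact, we can take limits of such families without any uniform estimate.

\begin{lemma}\label{limit}
Let $\{\vp_{y}^{j}\}$ be $C_{j}$-semipositive with $C_{j}\to0$. Suppose that for almost every $y$, $\vp_{y}^{j}$ converges in $L^{1}(X_{y})$ to a psh weight $\vp_{y}$. Then $\{\vp_{y}\}$ is semipositive. \fbox{}
\end{lemma}
{\em Proof.} Let $\Phi_{j}$ be the corresponding weights on $X$. By compactness, after passing to a subsequence, there are constants $a_{j}$ such that $\Phi_{j}-a_{j}$ converges in $L^{1}(X)$ to a weight $\Psi$. It is psh because $C_{j}\to0$. By Fubini's theorem, after passing to a further subsequence, $\vp_{y}^{j}-a_{j}\to\Psi|X_{y}$ in $L^{1}(X_{y})$ for almost every $y$. Comparing with $\vp_{y}^{j}\to\vp_{y}$ on one such fiber, we see that $a_{j}$ has a finite limit $a$. Then $\Phi=\Psi+a$ restricts to $\vp_{y}$ for almost every $y$. \qed

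\subsection{Proof of Theorem \ref{main}}

We first treat the KLT case. The proof allows any semipositive boundary, as in the conjecture of \cite{CGP}.

\begin{theorem}\label{kltvar}
Let $F$ be a $\mathbb{Q}$-line bundle on $X$ with a psh weight $\tau$, and put $L=K_{X/Y}+F$. Suppose that for almost every $y\in Y_{0}$, $L|X_{y}$ is big and $e^{-\tau}|X_{y}$ is locally integrable. Then the K\"ahler-Einstein weights of $(X_{y},(F,\tau)|X_{y})$ form a semipositive family. \fbox{}
\end{theorem}
{\em Proof.} Outside a countable union of proper subvarieties of $Y$, all the numbers $h^{0}(X_{y},kL)$ take their generic values. So for every large $k$ divisible by $a$, where $aF$ is a line bundle, the balanced weight $\vp_{k,y}$ of $X_{y}$ is defined for almost every $y$. By Theorem \ref{conv} and Lemma \ref{limit}, it is enough to show that $\{\vp_{k,y}\}$ is semipositive for each such $k$.

Choose a line bundle $A$ on $Y$ such that $f_{*}\mathcal{O}_{X}(kL)\otimes A$ is globally generated. Let $\vp_{A}$ be a smooth weight on $A$ and let $\{\sigma_{i}\}$ be a basis of $H^{0}(X,kL+f^{*}A)$. By generic base change, the $\sigma_{i}$ span $H^{0}(X_{y},kL)$ for general $y$. So the restrictions of
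\[
\frac1k\Big(\log\sum_{i}|\sigma_{i}|^{2}-f^{*}\vp_{A}\Big)
\]
form a family $\{\psi_{y}\}$ with $\psi_{y}\in\mathcal{P}_{k}(X_{y})$, which is $C$-semipositive for some $C$.

We claim that for any $C$-semipositive family with $\psi_{y}\in\mathcal{P}_{k}(X_{y})$, the family $\{T_{k}\psi_{y}\}$ is $(1-\frac1k)C$-semipositive. Let $\Psi$ be the weight on $X$ which gives $\{\psi_{y}\}$. On a coordinate ball $U\subset Y$ write $\omega_{Y}=\ddb q$. Then
\[
(k-1)(\Psi+Cf^{*}q)+\tau
\]
is a psh weight on the line bundle $G=kL-K_{X/Y}$ over $f^{-1}(U)$. By (\ref{Tk}), its Bergman kernel satisfies
\[
\log B_{y}=kT_{k}\psi_{y}+(k-1)Cq(y)-n\log(2\pi/k)
\]
for almost every $y\in U$. By Theorem \ref{BP}, the weights $T_{k}\psi_{y}$ are therefore the restrictions of a quasi-psh weight on $f^{-1}(U)$ with curvature at least $-(1-\frac1k)Cf^{*}\omega_{Y}$. These weights agree almost everywhere on overlaps, so they glue. This proves the claim.

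By induction, $\{T_{k}^{j}\psi_{y}\}$ is $(1-\frac1k)^{j}C$-semipositive. It converges to $\{\vp_{k,y}\}$ on almost every fiber by Lemma \ref{fixed}. So $\{\vp_{k,y}\}$ is semipositive by Lemma \ref{limit}. \qed

\noindent{\em Proof of Theorem \ref{main}.} Outside a countable union of proper subvarieties of $Y$, the numbers $h^{0}(X_{y},k(K_{X_{y}}+tD_{y}))$ take their generic values for all rational $t$ and all $k$ with $ktD$ integral. So, for such very general $y$,
\[
V_{t}:=V(K_{X_{y}}+tD_{y})
\]
does not depend on $y$. We have $V_{t}\to V_{1}>0$ as $t\uparrow1$.

For rational $t<1$ with $V_{t}>0$, apply Theorem \ref{kltvar} to $(F,\tau)=(tD,t\vp_{D})$. We get a psh weight $\Phi_{t}$ on $K_{X/Y}+tD$ which restricts to the K\"ahler-Einstein weight of $(X_{y},tD_{y})$ for almost every $y$. Then $\Phi_{t}+(1-t)\vp_{D}$ is a psh weight on $K_{X/Y}+D$. On almost every fiber it restricts to the weight $u_{t}$ of (\ref{ut}), which increases to $\vp_{y}$ in $L^{1}(X_{y})$ as $t\uparrow1$. By Lemma \ref{limit}, $\{\vp_{y}\}$ is semipositive. This completes the proof of Theorem \ref{main}. \qed

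\subsection{Restriction to special fibers}

Only here do we use the semicontinuity theorem of Demailly and Koll\'ar \cite[Main Theorem 0.2]{DK}. It states that if psh functions $\psi_{j}$ converge in $L^{1}_{loc}$ to a psh function $\psi$, and $e^{-c\psi}\in L^{1}_{loc}$ for some $c>1$, then $e^{-\psi_{j}}\to e^{-\psi}$ in $L^{1}_{loc}$.

\medskip
\noindent{\em Proof of Theorem \ref{special}.} Fix a point of $Y_{0}$ and take coordinates $y$ centered at it. Cover the fiber $X_{0}$ by finitely many product charts $(z,y)$, with a subordinate partition of unity $\{\chi_{i}\}$ near $X_{0}$. Put
\[
I(y):=\int_{X_{y}}e^{\Phi-\vp_{D}}dV=\sum_{i}\int(\chi_{i}e^{\Phi-\vp_{D}})(z,y)\,dV(z).
\]
Then $I(y)=V_{1}$ for almost every $y$. By Lemma \ref{rigid}, it is enough to show that $I(0)=V_{1}$ and that $\Phi|X_{0}$ is a subsolution.

For $t<1$ as above, choose $y_{j}\to0$ such that $\int_{X_{y_{j}}}e^{\Phi_{t}-t\vp_{D}}dV=V_{t}$. Since $(X_{0},D_{0})$ is LC, $e^{-t\vp_{D}(\cdot,y_{j})}$ converges to $e^{-t\vp_{D}(\cdot,0)}$ in $L^{1}_{loc}$. Since $\Phi_{t}$ is upper semicontinuous, Fatou's lemma gives $V_{t}\le\int_{X_{0}}e^{\Phi_{t}-t\vp_{D}}dV$. Now $\Phi_{t}+(1-t)\vp_{D}\le\Phi$ holds on almost every fiber, hence everywhere. So $V_{t}\le I(0)$, and letting $t\uparrow1$ we get $V_{1}\le I(0)$. In particular $\Phi|X_{0}\not\equiv-\infty$.

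Let $E_{r}$ denote the average in $y$ over the ball $|y|<r$. For $(z,0)\notin\mathrm{Supp}\,D$, the function $\chi_{i}e^{-\vp_{D}}$ is continuous at $(z,0)$ and $e^{\Phi(z,\cdot)}$ is psh. Hence
\[
(\chi_{i}e^{\Phi-\vp_{D}})(z,0)\le\liminf_{r\downarrow0}E_{r}(\chi_{i}e^{\Phi-\vp_{D}})(z).
\]
Fatou's lemma gives $I(0)\le\liminf_{r\downarrow0}E_{r}I=V_{1}$.

Finally, (\ref{lin}) holds on almost every fiber, so $\Delta_{z}E_{r}\Phi\ge n+E_{r}\Phi-E_{r}\vp_{D}$ in any product chart. As $r\downarrow0$, the averages $E_{r}\Phi$ and $E_{r}\vp_{D}$ decrease to $\Phi(\cdot,0)$ and $\vp_{D}(\cdot,0)$. So (\ref{lin}) holds on $X_{0}$, and $\Phi|X_{0}$ is a subsolution. \qed

\begin{example}\label{jump}
{\em Let $X\to\mathbb{P}^{1}$ be the family of blow-ups of $\mathbb{P}^{2}$ at three distinct points $p_{1},p_{2},p_{3}(y)$, which are collinear only for $y=0$. On every fiber, $-K_{X_{y}}$ is free and big, with square $6$. Let $\Lambda$ be the strict transform of $\overline{p_{1}p_{2}}\times\mathbb{P}^{1}$. For $y\ne0$, $\Lambda_{y}$ is a $(-1)$-curve. For $y=0$ we have $\Lambda_{0}=\ell+e$, where $\ell$ is the $(-2)$-curve and $e$ is the exceptional curve over $p_{3}(0)$.

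Since $h^{0}(-4K_{X_{y}})$ is constant, a general member of $|-4K_{X_{0}}|$ extends to an effective divisor $B$ on $X$. Put $D=\frac12(\Lambda+B)$. On a Zariski neighbourhood of $0$, the pairs $(X_{y},D_{y})$ are KLT of log general type, and $K_{X_{y}}+D_{y}\equiv-K_{X_{y}}+\frac12\Lambda_{y}$. For $y\ne0$ this class is nef, with volume $27/4$. For $y=0$ it dominates the nef class $-K_{X_{0}}+\frac12e+\frac14\ell$, whose square is $55/8>27/4$. By Theorem \ref{special}, $\Phi|X_{0}$ is not the K\"ahler-Einstein weight of $(X_{0},D_{0})$.} \fbox{}
\end{example}

\end{document}
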